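\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,esint}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theor]{Definition}
\newtheorem{example}[theor]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\VMO}{VMO}

\title[Morse's index formula in BMO]{Morse's index formula in BMO\\ for sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canevari, Segatti and Veneroni proved Morse's index formula for VMO vector fields on a smooth compact manifold with boundary. We prove it on compact sets of finite perimeter in a smooth manifold, assuming only that the mean oscillation of the unit normal over small balls stays away from $1$, its largest possible value. The field need only be integrable and positively correlated with its boundary datum at small scales. Both thresholds are sharp. We also find the sharp joint bound on the oscillations of the datum and of the normal under which the Poincar\'e--Hopf theorem holds for weakly outward data. Finally, we characterize the VMO data that have a non-vanishing extension, and we prove an index formula for VMO line fields, answering a question of the same authors.
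\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nematic film on a surface is described by a tangent vector field, or by a line field. Its defects are constrained by the topology of the surface and by the anchoring at the edge, and the constraint is Morse's index formula \cite{Morse,Pugh}. Fields of finite elastic energy may be discontinuous, but they have vanishing mean oscillation (VMO). Building on the degree theory of Brezis and Nirenberg \cite{BN1,BN2}, Canevari, Segatti and Veneroni proved the formula in this class.

\begin{theor}[{\cite[Theorem 1.4]{CSV}}]\label{th:CSV}
Let $N\subset\R^d$ be a smooth, compact, connected, orientable manifold with boundary. Suppose that a tangent field $v\in\VMO(N)$ has a trace $g\in\VMO(\partial N)$, tangent to $N$, with $0<c_1\le|g|\le c_2$. Then
\begin{equation}\label{morse}
 \ind(v,N)+\ind_-(g,\partial N)=\chi(N).
\end{equation}
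\end{theor}

The first term counts the zeros of $v$. The second, the inward boundary index, counts the points where $g$ is opposite to the outer normal $\nu$. Both are computed after averaging the fields over small balls.

A single corner takes us outside this theorem. The normal jumps there, and so does a director anchored along the edge. Their mean oscillations are neither vanishing nor small.

\begin{question}\label{q1}
How much oscillation, in the field and in the normal to the boundary, does formula~\eqref{morse} tolerate?
\end{question}

We work in the following setting throughout. Let $X\subset\R^d$ be a smooth submanifold without boundary, of dimension $n\ge2$, not necessarily compact or orientable. Let $N\subset X$ be a compact set of finite perimeter, with perimeter measure $\sigma$ and measure-theoretic outer normal $\nu$, so that $D\mathbf 1_N=-\nu\sigma$. We assume that $\partial N=\spt\sigma\neq\emptyset$, which excludes boundary points that the measure does not see. For a geodesic ball $B$ of $X$ and for maps $v$ on $N$ and $g$ on $\partial N$, we write
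\[
 v_B:=\fint_{B\cap N}v,\qquad g_B:=\fint_Bg\,\d\sigma .
\]
The oscillation of $g$ at small scales is
\begin{equation}\label{omega}
 \omega(g):=\lim_{r\to0}\ \sup_B\left(\fint_B|g-g_B|^2\,\d\sigma\right)^{1/2},
\end{equation}
where $B$ ranges over \emph{all} balls of radius at most $r$ that meet $\partial N$, wherever they are centred. If $|g|=1$, the mean in~\eqref{omega} equals $1-|g_B|^2$. Thus $\omega(g)\le1$ for every unit field, and $\omega(g)<1$ says that the averages $g_B$ over small balls stay away from zero. Our main result answers Question~\ref{q1}.

\begin{theor}\label{th:main}
Assume that $\omega(\nu)<1$. Then $N$ and $\partial N$ are Euclidean neighbourhood retracts, and $N$ has the same Euler characteristic as its interior.

Let $v$ be an integrable vector field on $N$ and $g$ a measurable unit vector field on $\partial N$. Suppose that, for some $c>0$,
\begin{equation}\label{acute}
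 v_B\cdot g_B>c\fint_{B\cap N}|v|
\end{equation}
for all sufficiently small balls $B$ centred on $\partial N$. Then both indices are well defined (see Definition~\ref{def:index}), and
\[
 \ind(v,N)+\ind_-(g,\partial N)=\chi(N).
\]
\end{theor}

Only the direction of the datum matters, so for a general $g$ we use $g/|g|$. The trace condition of Theorem~\ref{th:CSV} implies
\begin{equation}\label{trace}
 \lim_{\eps\to0}\sup_{x\in\partial N}\fint_{B_\eps(x)\cap N}\fint_{B_\eps(x)}|v(y)-g(z)|\,\d\sigma(z)\,\d y=0,
\end{equation}
which gives~\eqref{acute} for every $c<1$. Hence Theorem~\ref{th:main} contains Theorem~\ref{th:CSV} in all dimensions $n\ge2$ (Lemma~\ref{lem:VMO}). When $|v|=1$, condition~\eqref{acute} is equivalent to
\begin{equation}\label{two}
 \limsup_{\eps\to0}\sup_{x\in\partial N}\fint_{B_\eps(x)\cap N}\fint_{B_\eps(x)}|v(y)-g(z)|^2\,\d\sigma(z)\,\d y<2 .
\end{equation}
The condition $\omega(\nu)<1$ holds for all Lipschitz domains. In $\R^n$ it also holds for sufficiently flat Reifenberg domains with Ahlfors regular boundary, and whenever $\nu$ is in VMO in the usual sense (Proposition~\ref{prop:classes}).

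Both thresholds are sharp. Already in the plane, there are examples in which all the terms of~\eqref{morse} are defined and the formula fails, one with $\omega(\nu)=1$ and one with equality in~\eqref{two}. The first also shows that the theorem becomes false if~\eqref{omega} is restricted to balls centred on $\partial N$. In Euclidean space the uniformity in the hypotheses can nevertheless be dropped.

\begin{prop}\label{prop:flat}
Let $X=\R^n$, and let $v$ be an integrable field on $N$ and $g$ a measurable unit field on $\partial N$. Suppose that $\nu_B\ne0$ for all small balls that meet $\partial N$, and that the segment $[v_B,g_B]$ misses the origin for all small balls centred on $\partial N$. Then the \v Cech cohomology of $N$ is finitely generated, and~\eqref{morse} holds with the corresponding Euler characteristic.
\end{prop}

For continuous data on a smooth boundary, the inequality $g\cdot\nu\ge0$ makes the boundary term vanish, and~\eqref{morse} becomes the Poincar\'e--Hopf theorem. Averaging need not preserve this inequality when both $g$ and $\nu$ oscillate.

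\begin{question}\label{q2}
When does the inequality $g\cdot\nu\ge0$, assumed almost everywhere, force $\ind_-(g,\partial N)=0$?
\end{question}

\begin{theor}\label{th:outward}
Let $g$ be a measurable unit vector field on $\partial N$ such that
\begin{equation}\label{circle}
 \omega(g)^2+\omega(\nu)^2<1 .
\end{equation}
If $g\cdot\nu\ge0$ a.e., then $\ind_-(g,\partial N)=0$. If $g\cdot\nu\le0$ a.e., then $\ind_-(g,\partial N)=\chi(\partial N)$. In particular, if $g$ is a.e.\ tangent to $\partial N$, then $\chi(\partial N)=0$.

For every $n\ge2$ and $\alpha\in(0,\pi/2)$, the first two assertions fail for a convex body in $\R^n$ and a datum with $\omega(g)=\sin\alpha$ and $\omega(\nu)=\cos\alpha$.
\end{theor}

The extension criterion of \cite[Proposition 1.5]{CSV} also holds on our sets. Here VMO has its usual meaning, with balls centred on the set where the map is defined.

\begin{prop}\label{prop:ext}
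Let $N$ be connected with $\omega(\nu)<1$, and let $g\in\VMO(\partial N)$ be a vector field with $0<c_1\le|g|\le c_2$. Then $\ind_-(g,\partial N)$ is well defined. It equals $\chi(N)$ if and only if there is a vector field $v\in\VMO(N)$ satisfying $c_1\le|v|\le c_2$ and~\eqref{trace}.
\end{prop}

In \cite[Section 4]{CSV} the authors ask for an extension of Theorem~\ref{th:CSV} to VMO line fields. Theorem~\ref{th:lines} gives one, in every dimension.

Earlier index theorems on non-smooth domains concern more regular fields. Cornet \cite{Cornet} relates the Euler characteristic of a Lipschitz domain to the degree of its generalized Gauss map. Ball and Zarnescu \cite{BZ} study continuous fields of good directions on domains of class $C^0$, and Pim \cite{Pim} treats analytic fields on surfaces with piecewise smooth boundary. The geometry of boundaries whose normal has \emph{small} mean oscillation is studied in \cite{Semmes,KT,BEGTZ}; such boundaries are Reifenberg flat. The removal of the upper bound on $|g|$ in Theorem~\ref{th:CSV} is due to Van Schaftingen, see \cite[Remark 3.8]{CSV}.

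Under the sole assumption $\omega(\nu)<1$ we have no charts, collar or flatness at the boundary. The main difficulty is to connect an averaged normal with the topology of $N$ itself. We use the fraction $f_r(x)$ of the ball $B_r(x)$ occupied by $N$. The averaged normal is essentially a multiple of $\nabla f_r$, so $f_r$ has no critical value in $(0,1)$. Comparing superlevel sets at nearby radii shows that their homotopy type does not depend on $r$. Composing the associated flows over a geometric sequence of radii then retracts a neighbourhood onto $N$. The comparison of nested level sets is borrowed from the theory of distance functions, see \cite{CL}.

The paper is organized as follows. Section~\ref{sec:prel} contains the definitions and the comparison with \cite{CSV}. Section~\ref{sec:proofs} proves the positive results above, and Section~\ref{sec:sharp} gives the counterexamples. Section~\ref{sec:lines} deals with line fields. Appendix~\ref{app} verifies the condition $\omega(\nu)<1$ for the classes of domains listed above.

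\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item Balls are open geodesic balls of $X$, with radius much smaller than the injectivity radius near $N$. The volume of a set $E$ is $|E|$ and its interior is $E^\circ$.
\item A vector field on a subset of $X$ is a map $u$ with $u(x)\in T_xX\subset\R^d$. The orthogonal projection onto $T_xX$ is $P_x$.
\item The positive constants $c$, $C$ may change from line to line. They do not depend on the centre or the radius of a ball.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Averages on a set of finite perimeter}

We use the standard theory of sets of finite perimeter, for which see \cite{Maggi}. Small balls of $X$ are uniformly bi-Lipschitz to Euclidean balls. Hence the isoperimetric inequality holds in them, as does its relative form
\begin{equation}\label{isop}
 \frac{|B\cap N|\,|B\setminus N|}{|B|}\le Cr\,\sigma(B),\qquad B=B_r(x).
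\end{equation}
We call a radius $r$ \emph{regular} if $\sigma(\partial B_r(x))=0$ for every $x$.

\begin{lemma}\label{lem:regular}
All but countably many small radii are regular.
\end{lemma}

\begin{proof}
Distinct concentric spheres are disjoint. Two small spheres with different centres can be tangent only on the geodesic through their centres, so they meet transversally outside at most two points. Thus distinct spheres intersect in an $\Hm$-null set. Since $\sigma\le\Hm$ is a finite measure, only countably many spheres have positive measure.
\end{proof}

For an integrable vector field $v$ on $N$ and a bounded one $g$ on $\partial N$, set
\[
 v_\eps(x):=P_xv_{B_\eps(x)}\quad(x\in N),\qquad
 g_\eps(x):=P_xg_{B_\eps(x)}\quad(\dist(x,\partial N)<\eps).
\]
In particular, this defines $\nu_\eps$. By dominated convergence, $v_\eps(x)$ is jointly continuous in $(x,\eps)$, and $g_\eps$ is continuous when $\eps$ is regular. Since $|P_x-P_y|\le C\dist(x,y)$, we have, with $B=B_\eps(x)$,
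\begin{equation}\label{proj}
 |v_\eps(x)-v_B|\le C\eps\fint_{B\cap N}|v|,\qquad |g_\eps(x)-g_B|\le C\eps\fint_B|g|\,\d\sigma .
\end{equation}

\subsection{The two indices}

Let $K\subset X$ be compact, and let $a$ be a continuous nowhere zero vector field on $\partial K$. Extend $a$ continuously to $X$ and approximate it, uniformly on $K$, by a smooth field with non-degenerate zeros. The index $\ind(a,K)$ is the sum of the signs of the Jacobian at the zeros in $K$. No orientation is needed, since the differential at a zero $x$ is an endomorphism of $T_xX$. We use the following classical facts, see \cite{Hirsch,Milnor}.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The index depends only on the homotopy class of $a$ among nowhere zero fields on $\partial K$. Moreover, $\ind(-a,K)=(-1)^n\ind(a,K)$.
\item\label{I2} If $a$ is continuous and nowhere zero on $(K_1\cup K_2)\setminus(K_1^\circ\cap K_2^\circ)$, then $\ind(a,K_1)=\ind(a,K_2)$. In particular, $\ind(a,K)=0$ if $a$ has no zero in $K$.
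\item\label{I3} If $K$ is a compact $C^1$ domain and $a$ points strictly outward, then $\ind(a,K)=\chi(K)$. For such $K$ one also has $\chi(\partial K)=(1-(-1)^n)\chi(K)$.
\item\label{I4} If $K$ is a connected compact smooth domain and $\ind(a,K)=0$, then $a$ has a continuous nowhere zero extension to $K$. (Enclose the zeros of a generic extension in an embedded ball and apply Hopf's degree theorem.)
\end{enumerate}

Now let $a$ and $b$ be two continuous nowhere zero fields on $\partial K$, with $b$ in the role of the normal. We count the points where $a$ is opposite to $b$. Extend both fields continuously, so that they do not vanish on a neighbourhood $W$ of $\partial K$. Choose a compact smooth domain $M$ with $K\subset M\subset K\cup W$. On $\partial M$, let $a^\perp$ be the component of $a$ orthogonal to $b$. After a small perturbation, $a$ and $b$ are smooth and $a^\perp$ is transverse to the zero section of the bundle orthogonal to $b$.

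At a zero $x$ of $a^\perp$, let $L_x$ be the automorphism of $T_xX$ that agrees with $\d a^\perp$ on $T_x\partial M$ and sends the outer normal of $M$ to $b$. Set
\[
 \ind_-(a,b;\partial K):=\sum_{\substack{x\in\partial M:\ a^\perp(x)=0,\\ a(x)\cdot b(x)<0}}\operatorname{sign}\det L_x .
\]
If $K$ is smooth and $b$ is its outer normal, we may take $M=K$, and this is the boundary term in Morse's formula. The next lemma is the classical collar argument for that formula. It shows in particular that our choices do not matter.

\begin{lemma}\label{lem:diff}
We have $\ind(a,K)+\ind_-(a,b;\partial K)=\ind(b,K)$.
\end{lemma}

\begin{proof}
By~\ref{I2} we may replace $K$ with $M$. Let $M'$ be the union of $M$ and an outer collar $\partial M\times[0,1]$, and identify the tangent spaces along each segment of the collar. Put $u=a$ on $M$ and $u(x,t)=(1-t)a(x)+tb(x)$ on the collar. By~\ref{I1} and~\ref{I2}, $\ind(u,M')=\ind(b,M)$.

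The zeros of $u$ in the collar correspond bijectively to the points $x$ in the sum above. At such a zero, $\partial_tu=b-a$ is a positive multiple of $b$. For $e\in T_x\partial M$, the derivative $\partial_eu$ equals $(1-t)\partial_ea^\perp$ modulo $b$. The zero therefore has the sign of $\det L_x$.
\end{proof}

\begin{defn}\label{def:index}
For an integrable field $v$ on $N$ and a unit field $g$ on $\partial N$, we set
\[
 \ind(v,N):=\ind(v_\eps,N),\qquad \ind_-(g,\partial N):=\ind_-(g_\eps,\nu_\eps;\partial N).
\]
Each index is \emph{well defined} if the right-hand side makes sense and has the same value for all sufficiently small regular $\eps$. For a datum that is not of unit length, $\ind_-(g,\partial N):=\ind_-(g/|g|,\partial N)$.
\end{defn}

\begin{remark}\label{rem:zero}
This index still detects defects. Suppose that $0<c_1\le|v|\le c_2$, and that $\fint_{B\cap N}|v-v_B|\le\lambda<c_1$ for all small balls centred in $N$. Then $|v_B|\ge c_1-\lambda$. By~\eqref{proj}, $v_\eps$ has no zero in $N$ for small $\eps$, so $\ind(v,N)=0$.
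\end{remark}

\subsection{Comparison with the VMO setting}

\begin{lemma}\label{lem:VMO}
If $v$ and $g$ are integrable, $|g|\ge c_1>0$, and~\eqref{trace} holds, then $v$ and $g/|g|$ satisfy~\eqref{acute} for every $c<1$. Under the assumptions of Theorem~\ref{th:CSV}, condition~\eqref{trace} holds, $\omega(\nu)=0$, and our indices agree with those of \cite{CSV}.
\end{lemma}

\begin{proof}
Let $B=B_\eps(x)$ with $x\in\partial N$. All limits below are uniform in $x$. Condition~\eqref{trace} is equivalent to
\begin{equation}\label{trace2}
 \fint_{B\cap N}|v-g_B|\to0,\qquad\fint_B|g-g_B|\,\d\sigma\to0 .
\end{equation}
It gives $|g_B|\ge c_1/2$ for small $\eps$ and, with $\hat g=g/|g|$,
\begin{equation}\label{direction}
 \Big|\hat g_B-\frac{g_B}{|g_B|}\Big|\le\frac2{|g_B|}\fint_B|g-g_B|\,\d\sigma\to0 .
\end{equation}
So $v_B\cdot\hat g_B$ and $\fint_{B\cap N}|v|$ are both equal to $(1+o(1))|g_B|$. This proves the first claim.

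In \cite{CSV}, $X$ is the double of $N$. Let $\pi$ be the nearest-point projection onto $\partial N$. The trace condition there says that the map $u$, equal to $v$ in $N$ and to $g\circ\pi$ outside $N$, is in VMO near $\partial N$. The sets $B\cap N$ and $B\setminus N$ each fill a fixed fraction of $B$. Hence the mean of $|u-u_B|$ over either set tends to zero, where $u_B$ is the mean over all of $B$. Also
\[
 \fint_{B\setminus N}|g\circ\pi-g_B|\le C\fint_{B_{2\eps}(x)}|g-g_B|\,\d\sigma\to0 .
\]
Thus $|u_B-g_B|\to0$, and~\eqref{trace2} follows.

The indices of \cite{CSV} are computed from $P_xu_B$, from the projected means of $g$ over geodesic balls of $\partial N$, and from $\nu$. On $\partial N$ these fields differ by $o(1)$ from $v_\eps$, $P_xg_B$ and $\nu_\eps$, respectively. The indices agree by~\eqref{direction}, \ref{I1} and Lemma~\ref{lem:diff}. Finally, $\omega(\nu)=0$ because $\nu$ is continuous.
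\end{proof}

\section{The index in the BMO setting}\label{sec:proofs}

\subsection{The averaged normal and the topology of $N$}

For small $r$, let
\[
 f_r(x):=\frac{|B_r(x)\cap N|}{|B_r(x)|},\qquad N_r:=\{f_r\ge1/2\}.
\]
The function $f_r$ is continuous and compactly supported. Since $\partial N=\spt\sigma$ and balls are connected,
\begin{equation}\label{layers}
 \{f_r>0\}=\{\dist(\cdot,N)<r\},\qquad
 W_r:=\{0<f_r<1\}=\{\dist(\cdot,\partial N)<r\}.
\end{equation}
For $s<r$, splitting $B_r(x)$ into $B_s(x)$ and an annulus gives
\begin{equation}\label{close}
 |f_r(x)-f_s(x)|\le1-\frac{|B_s(x)|}{|B_r(x)|}\le C\Big(1-\frac sr\Big).
\end{equation}

\begin{lemma}\label{lem:grad}
If $r$ is small and regular, then $f_r\in C^1(X)$. For $x\in W_r$ and $B=B_r(x)$,
\begin{equation}\label{grad}
 \Big|\frac{|B|}{\sigma(B)}\nabla f_r(x)+\nu_r(x)\Big|\le Cr .
\end{equation}
If $X=\R^n$, the left-hand side is zero.
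\end{lemma}

\begin{proof}
Choose locally a smooth family of linear isometries $\Theta_x\colon\R^n\to T_xX$. Put $\Phi(x,\xi)=\exp_x(\Theta_x\xi)$, let $J(x,\xi)$ be the Jacobian of $\Phi(x,\cdot)$, and let $p(x,\xi)=J(x,\xi)/|B_r(x)|$. For a smooth function $u$,
\[
 \fint_{B_r(x)}u=\int_{|\xi|<r}u(\Phi(x,\xi))\,p(x,\xi)\,\d\xi .
\]
The derivative of this expression along a unit vector $e\in T_xX$ is $\fint_B(Y\cdot\nabla u+hu)$, where
\[
 Y(\Phi(x,\xi))=\partial_e\Phi(x,\xi),\qquad h(\Phi(x,\xi))=\partial_e\log p(x,\xi).
\]
Since $\Phi(x,0)=x$, we have $|Y-e|\le Cr$. Also $|h|\le C$, and $\int_Bh=0$ because $p(x,\cdot)$ has integral one.

Take smooth functions $u_k\to\mathbf 1_N$ in $L^1$ with $\int|\nabla u_k|\to\sigma(X)$. Since $\sigma(\partial B)=0$, we have $\int_BY\cdot\nabla u_k\to-\int_BY\cdot\nu\,\d\sigma$ for each $x$, and the convergence is bounded. Thus, in the sense of distributions,
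\[
 |B|\,\partial_ef_r(x)=-\int_BY\cdot\nu\,\d\sigma+\int_B\big(\mathbf 1_N-f_r(x)\big)h .
\]
The right-hand side is continuous in $(x,e)$ because $r$ is regular, so $f_r\in C^1$. Replacing $Y$ by $e$ changes the first integral by at most $Cr\sigma(B)$. The second integral is bounded by $Cr\sigma(B)$, by~\eqref{isop}. This gives~\eqref{grad}. In $\R^n$ we may take $Y=e$ and $h=0$.
\end{proof}

Note that~\eqref{grad} holds however small $\sigma(B)$ is. By this estimate and~\eqref{proj}, the assumption $\omega(\nu)<1$ implies that
\begin{equation}\label{H}
 \nabla f_r\cdot\nu_r<0\quad\text{on $W_r$, for all small regular $r$.}
\end{equation}
The assumption on $\nu$ in Proposition~\ref{prop:flat} implies~\eqref{H} as well.

\begin{prop}\label{prop:top}
Assume~\eqref{H}. For all small regular $r$, the set $N_r$ is a compact $C^1$ domain, and
\[
 \check H^*(N)\cong H^*(N_r),\qquad\check H^*(\partial N)\cong H^*(\partial N_r),\qquad H_*(N^\circ)\cong H_*(N_r).
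\]
Moreover, $\ind(\nu_r,N)=\chi(N_r)$.
\end{prop}

\begin{proof}
All radii in this proof are small and regular.

\emph{Step 1: a fixed radius.} The map $f_r\colon W_r\to(0,1)$ is proper and has no critical points. Choose a smooth unit vector field $Z_r$ on $W_r$ with $Z_r\cdot\nabla f_r\ge|\nabla f_r|/2$. Each maximal flow line of $Z_r$ crosses every level of $f_r$ in $(0,1)$ exactly once, transversally. The flow therefore identifies $W_r$ with $\partial N_r\times(0,1)$, and $f_r$ with the second coordinate.

We treat $K=N$ and $K=\partial N$ together. Let $F_r=f_r$ in the first case and $F_r=\min(f_r,1-f_r)$ in the second, and put
\[
 U_r:=\{F_r>0\},\qquad A_r^t:=\{F_r\ge t\}.
\]
By~\eqref{layers}, $U_r$ is the open $r$-neighbourhood of $K$. The set $A_r^{1/2}$ is $N_r$ or $\partial N_r$, respectively. Sliding along the flow lines shows that $A^t_r$ is a deformation retract of $U_r$ and of $A_r^{t'}$ whenever $0<t'<t\le1/2$. For $K=N$ this holds for all $t<1$.

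\emph{Step 2: change of radius.} Let $s<r$ be so close that $|F_r-F_s|\le1/10$, as~\eqref{close} allows. Then
\[
 A_s^{4/10}\subset A_r^{3/10}\subset A_s^{2/10}\subset A_r^{1/10}.
\]
The composite of any two consecutive inclusions is a homotopy equivalence. The middle inclusion thus has both a left and a right homotopy inverse, so it is a homotopy equivalence. It follows that $A_r^{3/10}\subset U_s$ is one. So is $A_r^{3/10}\subset U_r$, and hence so is $U_s\subset U_r$.

By Lemma~\ref{lem:regular}, any two radii are joined by a finite chain of such steps. Therefore $U_s\subset U_r$ is a homotopy equivalence for all $s<r$. The \v Cech cohomology of $K$ is the direct limit of the cohomology of its neighbourhoods \cite[VIII.6]{Dold}. This proves the first two isomorphisms.

\emph{Step 3: the interior.} Take $K=N$. The maximum of $f_r$ on $X\setminus N^\circ$ is less than $1$. For $t$ between this maximum and $1$, the set $D_r:=A_r^t$ is a compact subset of $N^\circ$. It contains every point at distance at least $r$ from $X\setminus N$. If $r_k$ decreases to zero fast enough, the sets $D_{r_k}$ increase and their interiors cover $N^\circ$. Each inclusion $D_{r_k}\subset U_{r_1}$ is a homotopy equivalence, by Steps 1 and 2. Passing to the direct limit gives $H_*(N^\circ)\cong H_*(U_{r_1})\cong H_*(N_r)$.

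\emph{Step 4: the index.} A point outside $W_r$ lies either in neither of $N$, $N_r$, or in the interior of both. By~\eqref{H}, $\nu_r$ has no zero in $W_r$ and points strictly out of $N_r$. So~\ref{I2} and~\ref{I3} give $\ind(\nu_r,N)=\ind(\nu_r,N_r)=\chi(N_r)$.
\end{proof}

To construct a retraction onto $N$ we need density estimates. They follow from De Giorgi's differential inequality at points of the reduced boundary (see \cite[Chapter 15]{Maggi}), which here holds uniformly.

\begin{lemma}\label{lem:density}
Assume that $\omega(\nu)<1$, and let $B=B_r(x)$ with $r$ small. If $x\in N$, then $|B\cap N|\ge cr^n$. If $x\in\partial N$, then also
\[
 |B\setminus N|\ge cr^n,\qquad cr^{n-1}\le\sigma(B)\le Cr^{n-1}.
\]
\end{lemma}

\begin{proof}
For $x\in N$, the function $m(r)=|B_r(x)\cap N|$ is positive and Lipschitz. For a.e.\ $r$ we have $m'(r)=\Hm(N\cap\partial B)$, and the perimeter of $B\cap N$ is $\sigma(B)+m'(r)$. Apply the Gauss--Green formula on $B\cap N$ to the fields $y\mapsto P_ye$, with $e\in\R^d$. Together with $\omega(\nu)<1$, it gives
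\[
 c\,\sigma(B)\le\Big|\int_B\nu\,\d\sigma\Big|\le m'(r)+Cm(r).
\]
In particular $\sigma(B)\le Cr^{n-1}$, for a.e.\ $r$ and hence for all small $r$. The isoperimetric inequality now yields $m^{1-1/n}\le C(m'+m)$. Since $m\le Crm^{1-1/n}$, the last term is absorbed for small $r$. Thus $(m^{1/n})'\ge c$, and $m(r)\ge cr^n$.

For $x\in\partial N$ the same argument applies to $X\setminus N$. The lower bound on $\sigma(B)$ then follows from~\eqref{isop}.
\end{proof}

\begin{prop}\label{prop:ENR}
If $\omega(\nu)<1$, then $N$ and $\partial N$ are Euclidean neighbourhood retracts. For all small regular $r$,
\begin{equation}\label{hopf}
 \ind(\nu_r,N)=\chi(N)=\chi(N^\circ),\qquad\chi(\partial N)=(1-(-1)^n)\chi(N).
\end{equation}
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop:top}. By Lemma~\ref{lem:density}, there is $\delta\in(0,1/4)$ such that $F_r>2\delta$ on $K$ for all small $r$. On $\{\delta\le F_r\le2\delta\}$, estimates~\eqref{grad} and~\eqref{isop} give
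\[
 |\nabla f_r(x)|\ge c\,\frac{\sigma(B_r(x))}{|B_r(x)|}\ge\frac{c\delta}r .
\]
Sliding along the flow lines of $Z_r$ therefore defines a retraction $\pi_r\colon A_r^\delta\to A_r^{2\delta}$ that moves each point by at most $Cr$. It is the identity on $K$.

Fix $\kappa<1$ close to $1$, and choose small regular radii $r_k$ with $\kappa^2\le r_{k+1}/r_k\le\kappa$. By~\eqref{close} we have $|F_{r_k}-F_{r_{k+1}}|\le\delta$, so $A^{2\delta}_{r_k}\subset A^\delta_{r_{k+1}}$. Hence the maps
\[
 \rho_k:=\pi_{r_k}\circ\dots\circ\pi_{r_1}
\]
are defined on $A^\delta_{r_1}$, which is a neighbourhood of $K$. They converge uniformly, because $\sum r_k<\infty$. Each $\rho_k$ fixes $K$ and takes values within distance $r_k$ of $K$. The limit is thus a retraction onto $K$.

A compact neighbourhood retract in a manifold is a Euclidean neighbourhood retract, so its \v Cech and singular cohomologies agree \cite[IV.8, VIII.6]{Dold}. Now~\eqref{hopf} follows from Proposition~\ref{prop:top} and~\ref{I3}.
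\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:outward}}

\begin{proof}[Proof of Theorem~\ref{th:main} and Proposition~\ref{prop:flat}]
The assertions about $N$ and $\partial N$ are contained in Propositions~\ref{prop:top} and~\ref{prop:ENR}. In both settings, $\ind(\nu_\eps,N)=\chi(N)$ for small regular $\eps$.

For $x\in\partial N$ and every small $\eps$, the segment $[v_\eps(x),g_\eps(x)]$ misses the origin. This is assumed in Proposition~\ref{prop:flat}. In Theorem~\ref{th:main} it follows from~\eqref{acute} and~\eqref{proj}, which give
\[
 v_\eps(x)\cdot g_\eps(x)>(c-C\eps)\fint_{B_\eps(x)\cap N}|v|\ge0 .
\]
Since $v_\eps(x)$ is jointly continuous, $\ind(v_\eps,N)$ is constant for small $\eps$. For regular $\eps$ it equals $\ind(g_\eps,N)$, by~\ref{I1}. Lemma~\ref{lem:diff} now gives
\[
 \ind_-(g_\eps,\nu_\eps;\partial N)=\ind(\nu_\eps,N)-\ind(g_\eps,N)=\chi(N)-\ind(v,N).
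\]
So the inward boundary index is well defined, and~\eqref{morse} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:outward}]
Suppose that $g\cdot\nu\ge0$ a.e. For a small ball $B$ centred on $\partial N$, put $p=(1-|g_B|^2)^{1/2}$ and $q=(1-|\nu_B|^2)^{1/2}$. By~\eqref{circle}, $p^2+q^2\le1-\eta$ for a fixed $\eta>0$. The Cauchy--Schwarz inequality gives
\[
 g_B\cdot\nu_B=\fint_Bg\cdot\nu\,\d\sigma-\fint_B(g-g_B)\cdot(\nu-\nu_B)\,\d\sigma\ge-pq .
\]
On the other hand, $|g_B|^2|\nu_B|^2=(1-p^2)(1-q^2)\ge p^2q^2+\eta$. Therefore
\[
 g_B\cdot\nu_B+|g_B|\,|\nu_B|\ge\eta/2 .
\]
By~\eqref{proj}, for small $\eps$ the fields $g_\eps$ and $\nu_\eps$ are nowhere zero and nowhere opposite on $\partial N$. They are homotopic for regular $\eps$, so $\ind_-(g,\partial N)=0$ by Lemma~\ref{lem:diff}.

If $g\cdot\nu\le0$ a.e., the same argument shows that $g_\eps$ is homotopic to $-\nu_\eps$. By Lemma~\ref{lem:diff}, \ref{I1} and~\eqref{hopf},
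\[
 \ind_-(g,\partial N)=\chi(N)-(-1)^n\chi(N)=\chi(\partial N).
\]
Sharpness is shown in Example~\ref{ex:spindle}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ext}}

As in \cite{BN2,CSV}, we extend $g$ by averaging at a scale comparable to the distance from the boundary.

\begin{lemma}\label{lem:whitney}
Under the assumptions of Proposition~\ref{prop:ext}, there is a bounded vector field $w\in\VMO(N)$ that is continuous in $N^\circ$, satisfies~\eqref{trace}, and satisfies $c_1\le|w|\le c_2$ outside a compact subset of $N^\circ$.
\end{lemma}

\begin{proof}
Let $\mu(r):=r+\sup\fint_B|g-g_B|\,\d\sigma$, the supremum being over balls centred on $\partial N$ of radius at most $r$. Then $\mu(r)\to0$ as $r\to0$. For $y\in N$, let $\rho(y)=\dist(y,\partial N)$ and let $y'\in\partial N$ be a nearest point.

For small $\rho=\rho(y)>0$, let $w(y)$ be the projection onto $T_yX$ of the mean of $g$ with respect to the measure $(3\rho-\dist(y,\cdot))_+\,\sigma$. This is continuous in $y$. The weight is at most $3\rho$, vanishes outside $B_{4\rho}(y')$, and is at least $\rho$ on $B_\rho(y')$. By Lemma~\ref{lem:density},
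\[
 |w(y)-g_{B_{4\rho}(y')}|\le C\mu(4\rho).
\]
The length of $g_{B_{4\rho}(y')}$ is within $\mu(4\rho)$ of $[c_1,c_2]$. We can thus truncate the length of $w$ to $[c_1,c_2]$ near $\partial N$ and keep this estimate. We then use a cut-off to obtain a bounded continuous field on $N^\circ$, unchanged near $\partial N$.

Let $x\in\partial N$ and $0<s<1$. If $y\in B_\eps(x)\cap N$ and $\rho(y)\ge s\eps$, then $B_{4\rho}(y')$ and $B_\eps(x)$ are subsets of $B_{6\eps}(x)$ of relative $\sigma$-measure at least $cs^{n-1}$. Hence
\begin{equation}\label{wh}
 |w(y)-g_{B_\eps(x)}|\le Cs^{1-n}\mu(6\eps).
\end{equation}
By the bounds on $\sigma$, the set $\partial N\cap B_{2\eps}(x)$ is covered by $Cs^{1-n}$ balls of radius $s\eps$. So the remaining points of $B_\eps(x)\cap N$ have volume at most $Cs\eps^n$; in particular $|\partial N|=0$. It follows that
\[
 \fint_{B_\eps(x)\cap N}|w-g_{B_\eps(x)}|\le C\big(s+s^{1-n}\mu(6\eps)\big).
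\]
Letting $\eps\to0$ and then $s\to0$ proves~\eqref{trace2}, and hence~\eqref{trace}.

It remains to bound the mean oscillation of $w$ on $B_\eps(x)\cap N$ for $x\in N$. Fix a small $\rho_0>0$. If $\rho(x)\le2\eps$, this set fills a fixed fraction of $B_{3\eps}(x')\cap N$, and the last estimate applies. If $2\eps\le\rho(x)\le\rho_0$, we apply~\eqref{wh} to $B_{2\rho(x)}(x')$ with $s=1/4$, and the oscillation is at most $C\mu(12\rho_0)$. If $\rho(x)\ge\rho_0$, it tends to zero by uniform continuity. Letting $\eps\to0$ and then $\rho_0\to0$ shows that $w\in\VMO(N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
By Lemma~\ref{lem:VMO}, Theorem~\ref{th:main} applies to $w$ and $g/|g|$. So $\ind_-(g,\partial N)$ is well defined. If a field $v$ as in the statement exists, then $\ind(v,N)=0$ by Remark~\ref{rem:zero}, and Theorem~\ref{th:main} gives $\ind_-(g,\partial N)=\chi(N)$.

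Conversely, assume this equality, so that $\ind(w,N)=0$. By Proposition~\ref{prop:top}, $N^\circ$ is connected. Choose a connected compact smooth domain $M\subset N^\circ$ whose interior contains the exceptional compact set of Lemma~\ref{lem:whitney}. For small $\eps$, the field $w_\eps$ has no zero in $N\setminus M^\circ$, as in Remark~\ref{rem:zero}. It converges uniformly to $w$ on $M$. Hence
\[
 \ind(w|_{\partial M},M)=\ind(w_\eps,M)=\ind(w_\eps,N)=0 .
\]
By~\ref{I4} we can replace $w$ in $M$ by a continuous nowhere zero field with the same values on $\partial M$. Truncating its length to $[c_1,c_2]$ gives $v$.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

In the first two examples $X=\R^2=\C$, and all small radii are regular.

\begin{example}[The condition on the normal]\label{ex:squares}
Let $S_1=[0,1]^2$, $S_2=e^{5\pi i/6}S_1$ and $N=S_1\cup S_2$. The squares meet only at the origin, so $\chi(N)=1$. We claim that $|\nu_B|\ge c>0$ for all small balls \emph{centred on} $\partial N$.

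Away from the origin $N$ is a Lipschitz domain and the claim is clear. Near the origin, $\partial N$ consists of four rays with directions
\[
 e_1=1,\qquad e_2=i,\qquad e_3=e^{5\pi i/6},\qquad e_4=e^{4\pi i/3}.
\]
Let $B$ have its centre $x$ on one of them, and let $l_j$ be the length of the part of the $j$-th ray in $B$. Then
\[
 \int_B\nu\,\d\sigma=-i\,(l_1e_1-l_2e_2+l_3e_3-l_4e_4).
\]
If $0\notin B$, then $B$ meets only rays with $e_j\cdot x>0$. There are at most two such rays, and their directions are independent, so the integral is not zero.

If $0\in B$, the points $l_je_j$ are four distinct points of $\partial B$. Suppose that the integral vanishes. Then the chords $[l_1e_1,l_3e_3]$ and $[l_2e_2,l_4e_4]$ have the same midpoint, which must be the centre:
\[
 2x=l_1e_1+l_3e_3=l_2e_2+l_4e_4 .
\]
All the $l_j$ are positive, and both pairs $(e_1,e_3)$ and $(e_2,e_4)$ are independent. So $x$ lies on none of the rays, a contradiction. By scaling we may take $B$ of radius one. Then $|\nu_B|$ is continuous in $x$ and equals $1$ for $|x|\ge2$, and the claim follows.

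Now take $v=g=1$. Condition~\eqref{acute} holds, both indices are well defined, and $\ind(v,N)=0$. By Lemma~\ref{lem:diff},
\[
 \ind_-(g,\partial N)=\ind(\nu_\eps,N)=\ind(\nu_\eps,S_1)+\ind(\nu_\eps,S_2).
\]
A reflection exchanges the squares, so the last two terms are equal. The left-hand side of~\eqref{morse} is even, and the formula fails. By Theorem~\ref{th:main}, $\omega(\nu)=1$, although the oscillation over centred balls stays away from $1$.

Using $\chi(N^\circ)$ instead of $\chi(N)$ would not save the centred statement. For the closure of the complement of $N$ in a large disc, the left-hand side of~\eqref{morse} is $1-\ind(\nu_\eps,N)$, which is odd, while the interior is an annulus.
\end{example}

\begin{example}[The condition on the fields]\label{ex:vortex}
Let $N$ be the closed upper half of the unit disc. It is a Lipschitz domain, so $\omega(\nu)<1$. Put
\[
 v(\rho e^{i\theta})=\exp\big(i(2\theta+\rho\sin2\theta)\big),\qquad v(0)=1,\qquad g=v|_{\partial N}.
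\]
The datum $g$ is continuous, equals $1$ on the diameter, and has winding number one. By Lemma~\ref{lem:diff} and~\eqref{hopf}, $\ind_-(g,\partial N)=0$.

For $0<t<\pi$ and $0<\rho\le1$ we have $t<t+\rho\sin t<\pi$. Thus $\operatorname{Im}v>0$ and $\operatorname{Re}v<\cos2\theta$ in the open first quadrant. Also $v(-\bar z)=\overline{v(z)}$. Pairing each point of a ball with its mirror image shows that $\operatorname{Im}v_\eps(x)$ has the sign of $\operatorname{Re}x$. The only points of $\partial N$ with $\operatorname{Re}x=0$ are $0$ and $i$, and we have $\operatorname{Re}v_\eps(0)<0$ and $v_\eps(i)\to-1$. So $v_\eps(\partial N)$ misses $[0,\infty)$ for small $\eps$, and $\ind(v,N)=0$. Formula~\eqref{morse} fails, since $\chi(N)=1$.

We check that the left-hand side of~\eqref{two} is exactly $2$. The double mean equals $2-2v_B\cdot g_B$, where $B=B_\eps(x)$. If $|x|\ge\sqrt\eps$, then $v_B\cdot g_B\to1$ uniformly. If $|x|<\sqrt\eps$, then $x$ is real, $g_B=1$, and $|v(z)-z/\bar z|\le2\sqrt\eps$ on $B\cap N$. Expansion in a geometric series shows that the mean of $z/\bar z$ on the circle $|z-x|=s$ is $1-s^2/x^2$ for $s<|x|$, and $0$ for $s>|x|$. Since $\operatorname{Re}(z/\bar z)$ is symmetric about the real axis, $v_B\cdot g_B\ge-2\sqrt\eps$. At $x=0$ this product is negative, so the upper limit is $2$.
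\end{example}

\begin{example}[The joint bound~\eqref{circle}]\label{ex:spindle}
Let $h(t)=\frac12(1-t^2)\tan\alpha$, and consider the convex body
\[
 N=\{(x',t)\in\R^{n-1}\times[-1,1]\colon|x'|\le h(t)\}.
\]
With $\theta=x'/|x'|$, the normal and the unit field along the meridians are
\[
 \nu=\frac{(\theta,-h')}{\sqrt{1+h'^2}},\qquad g=\frac{(h'\theta,1)}{\sqrt{1+h'^2}} .
\]
Both are continuous away from the two tips. At the tips their last components tend to $\pm\sin\alpha$ and $\cos\alpha$, respectively. This bounds $|\nu_B|$ and $|g_B|$ from below. The bounds are asymptotically attained by balls centred at a tip, where both means are vertical. Hence $\omega(\nu)=\cos\alpha$ and $\omega(g)=\sin\alpha$.

The constant field $v=e_n$ satisfies~\eqref{acute}, because $g\cdot e_n\ge\cos\alpha$. Theorem~\ref{th:main} gives $\ind_-(g,\partial N)=1$. This is neither $0$ nor $\chi(\partial N)\in\{0,2\}$, although $g\cdot\nu=0$ a.e.
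\end{example}

\begin{remark}
The smoothness of the ambient manifold cannot simply be replaced by a bound on the oscillation of its tangent planes. The topological disc $\{(z^2,z^3)\colon|z|\le1\}\subset\C^2$ has a smooth boundary, and its tangent planes extend continuously to the origin. It carries the continuous nowhere zero tangent field $(2,3z)$. In the coordinate $z$ this field is $1/z$, so its inward boundary index is $2$, whereas $\chi=1$.
\end{remark}

\section{An application: line fields}\label{sec:lines}

\subsection{Indices of a continuous line field}

For the classical Poincar\'e--Hopf theory of line fields we refer to \cite{CG}. We reduce line fields to vector fields by means of reflections. On surfaces, this is the known description of a line field as the bisector of two vector fields, see \cite{BSS}.

Let $K\subset X$ be compact, and let $\ell(x)\subset T_xX$ be a continuous field of lines on $\partial K$. Let $R(x)$ be the reflection of $T_xX$ that reverses $\ell(x)$ and fixes its orthogonal complement. Choose a continuous nowhere zero field $a$ on $\partial K$; a generic field will do, since $\partial K$ is closed and nowhere dense. Set
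\begin{equation}\label{lineindex}
 \ind(\ell,K):=\ind(a,K)+\ind(Ra,K).
\end{equation}
Extend $\ell$ to a neighbourhood of $\partial K$. Since $R$ is an isometry of determinant $-1$, we have $\ind_-(Ra,Rb;\partial K)=-\ind_-(a,b;\partial K)$. By Lemma~\ref{lem:diff}, \eqref{lineindex} does not depend on $a$. It is invariant under homotopies of $\ell$.

If $\ell$ extends continuously to $K$, then $\ind(\ell,K)=0$, because $R$ reverses the sign of each zero of an extension of $a$. Likewise, if $\ell$ extends with finitely many singular points, its index is the sum of its indices on small balls around them. In the plane, if $\ell$ makes the angle $\theta$ with $a=1$, then $Ra=-e^{2i\theta}$. So on surfaces~\eqref{lineindex} counts the half-turns of $\ell$ around its defects.

Given a nowhere zero field $b$ on $\partial K$, set
\[
 \ind_\perp(\ell,b;\partial K):=\ind_-(Rb,b;\partial K).
\]
The vector $Rb$ is opposite to $b$ exactly where $b\in\ell$. Near such a point, let $\xi$ be the unit generator of $\ell$ with $\xi\cdot b<0$. Then $(Rb)^\perp=2|\xi\cdot b|\,\xi^\perp$. Thus, when $b$ is the outer normal, $\ind_\perp$ counts the points where $\ell$ is normal to the boundary, each with the index of the tangential part of its inward generator.

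\subsection{Morse's formula for VMO line fields}

A \emph{tensor field} is a field of symmetric endomorphisms of $T_xX$, regarded as $d\times d$ matrices that vanish on $T_xX^\perp$. A \emph{VMO line field} is a bounded VMO tensor field whose largest eigenvalue on $T_xX$ exceeds the others, almost everywhere, by a fixed positive amount. Its line is the top eigenspace. For surfaces, this includes the $Q$-tensor fields with $c_1\le|Q|\le c_2$ of \cite[Section 4]{CSV}.

For tensor fields $Q$ on $N$ and $G$ on $\partial N$, let $Q_\eps(x)=P_xQ_{B_\eps(x)}P_x$ and $G_\eps(x)=P_xG_{B_\eps(x)}P_x$. Write $\ell(Q_\eps)$ and $\ell(G_\eps)$ for their top eigenspaces. With the convention of Definition~\ref{def:index}, put
\[
 \ind(Q,N):=\ind(\ell(Q_\eps),N),\qquad\ind_\perp(G,\partial N):=\ind_\perp(\ell(G_\eps),\nu_\eps;\partial N).
\]

\begin{theor}\label{th:lines}
Assume that $\omega(\nu)<1$, and let $G$ be a VMO line field on $\partial N$.
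\begin{enumerate}[label=(\roman*)]
\item If $Q$ is an integrable tensor field on $N$ with trace $G$ in the sense of~\eqref{trace}, then both indices are well defined and
\[
 \ind(Q,N)+\ind_\perp(G,\partial N)=2\chi(N).
\]
If moreover $Q$ is a VMO line field on $N$, then $\ind(Q,N)=0$.
\item Let $n=2$, let $N$ be connected, and let the values of $G$ be rank-one orthogonal projections. Then $G$ is the trace of a VMO line field on $N$ if and only if $\ind_\perp(G,\partial N)=2\chi(N)$.
\end{enumerate}
\end{theor}

\begin{proof}
(i) By~\eqref{trace2}, for each $x\in\partial N$ both $Q_\eps(x)$ and $G_\eps(x)$ are within $o(1)$ of $P_xG(z)P_x$, uniformly in $x$, for some $z\in B_\eps(x)\cap\partial N$ at which the bound and the eigenvalue gap hold. The map $P_x\colon T_zX\to T_xX$ is within $C\eps$ of an isometry. So for small $\eps$, every convex combination of $Q_\eps(x)$ and $G_\eps(x)$ has a simple top eigenvalue.

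It follows that $\ell(Q_\eps)$ is jointly continuous in $x\in\partial N$ and $\eps$, so $\ind(Q,N)$ is well defined. For regular $\eps$, $\ell(Q_\eps)$ is homotopic to $\ell(G_\eps)$. Let $R_\eps$ be the reflection associated with $\ell(G_\eps)$, and take $a=\nu_\eps$ in~\eqref{lineindex}. By~\eqref{hopf} and Lemma~\ref{lem:diff},
\begin{equation}\label{linemorse}
 \ind(\ell(G_\eps),N)=\chi(N)+\ind(R_\eps\nu_\eps,N)=2\chi(N)-\ind_\perp(\ell(G_\eps),\nu_\eps;\partial N).
\end{equation}
This proves the formula. If $Q$ is a VMO line field, the same perturbation argument shows that $\ell(Q_\eps)$ is a continuous line field on all of $N$, so its index is zero.

(ii) Necessity follows from (i). For sufficiency, note that $N$ lies in a connected non-compact open subset of $X$, because $\partial N\ne\emptyset$. Hence there is a smooth unit vector field $a$ near $N$. The field $g:=a-2Ga$ is a VMO unit field on $\partial N$, and $g_\eps-R_\eps a\to0$ uniformly on $\partial N$. Identity~\eqref{linemorse} does not involve $Q$, and $\ind(a,N)=0$. Therefore
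\[
 \ind(g_\eps,N)=\ind(\ell(G_\eps),N)=2\chi(N)-\ind_\perp(G,\partial N)=0 .
\]
By Lemma~\ref{lem:diff} and~\eqref{hopf}, $\ind_-(g,\partial N)=\chi(N)$. Proposition~\ref{prop:ext} provides a unit field $v\in\VMO(N)$ with trace $g$.

Let $S(x)$ be the unique symmetric traceless endomorphism of $T_xX$ with $S(x)a(x)=v(x)$. It is a reflection, and it depends linearly on $v(x)$, with coefficients smooth in $x$. Then $Q(x)=\frac12(P_x-S(x))$ is a VMO field of rank-one projections with trace $G$.
\end{proof}

\appendix

\section{Sets whose normal has oscillation less than one}\label{app}

A set $N\subset\R^n$ is \emph{$\eta$-Reifenberg flat} if, for all $y\in\partial N$ and all $s$ below a fixed radius, there is a unit vector $e=e(y,s)$ with the following property. A point $z\in B_s(y)$ lies in $N$ if $(z-y)\cdot e<-\eta s$, and outside $N$ if $(z-y)\cdot e>\eta s$. We write $\omega_c$ for the quantity~\eqref{omega} computed only with balls centred on $\partial N$.

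\begin{prop}\label{prop:classes}
There are $\eta_n,\delta_n>0$, depending only on $n$, such that $\omega(\nu)<1$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item In smooth local coordinates near each boundary point, $N$ is the subgraph of a Lipschitz function.
\item $N\subset\R^n$ is $\eta_n$-Reifenberg flat, and $\sigma(B_s(y))\le As^{n-1}$ for some $A$, all $y\in\partial N$ and all small $s$.
\item $N\subset\R^n$ and $\omega_c(\nu)<\delta_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A partition of unity gives a smooth field $Z$ with $Z\cdot\nu\ge c$ a.e. Then $Z(x)\cdot\nu_B\ge c-Cr$ for every ball $B=B_r(x)$ that meets $\partial N$.

(ii) We prove that $|\int_B\nu\,\d\sigma|\ge c\sigma(B)$ for small balls $B=B_r(x)$ that meet $\partial N$. Both sides are left-continuous in $r$. We may therefore assume that the Gauss--Green formula holds in the form
\[
 \int_B\nu\,\d\sigma=-\int_{N\cap\partial B}\frac{z-x}r\,\d\Hm(z).
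\]
Take $y_0\in B\cap\partial N$, and put $e=e(y_0,2r)$ and $h=(x-y_0)\cdot e$. Exchanging $N$ with its complement if necessary, we may assume $h\ge0$.

If $h\le r/2$, then $N\cap\partial B$ differs from the cap $\{z\in\partial B\colon(z-x)\cdot e<-h\}$ by a set of area at most $C_n\eta_nr^{n-1}$. For $\eta_n$ small, this gives $e\cdot\int_B\nu\,\d\sigma\ge c_nr^{n-1}\ge c\sigma(B)$.

If $h>r/2$, then $(z-x)\cdot e\le2\eta_nr-h\le-r/4$ on $N\cap\partial B$. So $e\cdot\int_B\nu\,\d\sigma\ge\frac14\Hm(N\cap\partial B)$, and it remains to prove
\begin{equation}\label{john}
 \sigma(B)\le C\,\Hm(N\cap\partial B).
\end{equation}
Fix $y\in B\cap\partial N$. For $k\ge0$, put $s_k=2^{3-k}r$, $e_k=e(y,s_k)$ and $z_k=y-s_ke_k/2$. Flatness at two consecutive scales gives $|e_k-e_{k+1}|\le C_n\eta_n$. Each $z\in[z_k,z_{k+1}]$ thus satisfies $|z-y|\le s_k/2$ and $(z-y)\cdot e_k\le-s_k/5$, so that
\[
 B_{s_k/10}(z)\subset N\cap B_{s_k}(y).
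\]
The polygonal path through the $z_k$ starts outside $B$ and converges to $y\in B$, so it crosses $\partial B$. At the corresponding scale $s=s_k$,
\[
 \Hm(N\cap\partial B\cap B_s(y))\ge cs^{n-1}\ge c\,\sigma(B_{5s}(y)).
\]
By Vitali's lemma, we can select disjoint balls $B_s(y)$ of this kind whose fivefold enlargements cover $B\cap\partial N$. Summing over them gives~\eqref{john}.

(iii) We verify the assumptions of (ii). At points of $\partial N$, the proof of Lemma~\ref{lem:density} uses only centred balls. For $\delta_n\le1/2$ it gives the density estimates there, with constants depending only on $n$. That small oscillation then implies flatness is known, see \cite{BEGTZ}; we recall a short proof by compactness.

Suppose that no $\delta_n$ works. After translation and scaling, we obtain sets $N_j$ with $0\in\partial N_j$ for which $\eta_n$-flatness fails in $B_1(0)$. They satisfy the density estimates up to radius $2$, and $\int_{B_2(0)}|\nu_j-e_j|^2\,\d\sigma_j\to0$ for some unit vectors $e_j$. Along a subsequence, $e_j\to e$ and $N_j$ converges in $L^1(B_2(0))$. The indicator of the limit is a non-increasing function of $z\cdot e$ alone. By the density estimates at $0$, the limit is $\{z\cdot e<0\}\cap B_2(0)$.

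The density estimates at the other boundary points show that $\partial N_j\cap B_1(0)\subset\{|z\cdot e|\le\eta_n\}$ for large $j$. The two remaining caps of $B_1(0)$ are connected. By the $L^1$ convergence, the lower one lies in $N_j$ and the upper one lies outside $N_j$. This is a contradiction.
\end{proof}

\begin{remark}
In $\R^n$, Theorem~\ref{th:main} thus holds under the centred condition $\omega_c(\nu)<\delta_n$, while Example~\ref{ex:squares} shows that it can fail under $\omega_c(\nu)<1$. We have not determined the best constant for centred balls. Nor do we know whether $\omega(\nu)<1$ forces $\partial N$ to be a topological manifold in every dimension; none of the proofs above needs this.
\end{remark}

\end{document}
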